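\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bv}{\mathbf{v}}

\title[Rigidity of ball packings with many contacts]{Rigidity of ball packings with many contacts in dimensions 8 and 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bockhaus and Glazyrin recently proved that in a finite packing of balls of arbitrary radii, a ball touches on average at most $240$ others in dimension $8$ and at most $196560$ others in dimension $24$. In this paper, we determine which packings come close to these bounds. If the average is within $\varepsilon$ of the bound, then after a proportion $O(\varepsilon)$ of the balls is deleted, every connected piece that remains is an exact M\"obius image of a part of the $E_8$ or Leech lattice packing. We deduce that the largest number of tangencies among $N$ balls of arbitrary radii is $120N-\Theta(N^{7/8})$ in dimension $8$ and $98280N-\Theta(N^{23/24})$ in dimension $24$. We also show that the two lattice packings are determined by their contact graphs up to M\"obius transformations. Finally, in every dimension $n$, packings of at most $N$ balls approximate the average kissing number to within $O(N^{-1/n})$, so this number is computable. This rate is sharp in dimensions $8$ and $24$.
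\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In 1946, Erd\H{o}s asked how often the smallest distance can occur among $N$ points in the plane \cite{Erdos}. In the language of packings, the question is how many tangencies $N$ non-overlapping congruent disks can have. Harborth showed that the answer is $\lfloor 3N-\sqrt{12N-3}\rfloor$ \cite{Harborth}, and Heitmann and Radin showed that every optimal packing is a part of the hexagonal packing \cite{HR}. Thus congruent disks that maximize the number of their contacts are forced to form a crystal.

The same two questions, about the number of contacts and about the structure of optimal packings, can be asked for balls of different sizes. By a \textit{packing} we mean a set of closed balls in $\R^n$ of positive radii whose interiors are pairwise disjoint. Tangent balls are called \textit{neighbors}, and the pairs of neighbors form the edge set $E(P)$ of the \textit{contact graph} of a packing $P$. For finite packings we put
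\[
k(P)=\frac{2|E(P)|}{|P|},\qquad \kappa_n=\sup_P k(P),\qquad e_n(N)=\max_{|P|=N}|E(P)|.
\]
The number $\kappa_n$ is the \textit{average kissing number}. It is at most $2\tau_n$, where $\tau_n$ is the usual kissing number \cite{KS}.

In the plane, the freedom to choose the radii destroys crystallization. By Koebe's theorem \cite{Koebe}, every planar graph is a contact graph. Hence $\kappa_2=6$ and $e_2(N)=3N-6$ for $N\ge3$, and every triangulation gives an optimal packing. The leading term is the same as for congruent disks, but the boundary term of order $\sqrt N$ is gone, and an optimal packing need not resemble the hexagonal one anywhere.

In higher dimensions the problem was introduced by Kuperberg and Schramm \cite{KS}, who discovered that $\kappa_3>\tau_3=12$. Their lower bound was improved by Eppstein, Kuperberg, and Ziegler \cite{EKZ}, and upper bounds were obtained by Glazyrin \cite{Glazyrin} and by Dostert, Kolpakov, and Oliveira \cite{DKO}. The first exact values beyond the plane are due to Bockhaus and Glazyrin \cite{BG}, who proved that $\kappa_8=240$ and $\kappa_{24}=196560$. These values are approached by large parts of the $E_8$ and Leech lattice packings. As the planar case shows, such a result leaves open whether there are entirely different packings that do equally well, or better for a given number of balls.

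In this paper we show that in dimensions $8$ and $24$ there are none. Call a set of balls a \textit{crystal} if one M\"obius transformation sends all of them to balls of the lattice packing. We prove that if $k(P)\ge\kappa_n-\varepsilon$, then deleting a proportion $O(\varepsilon)$ of the balls splits $P$ into crystals (\Cref{thm:main}). Nothing is assumed about the radii, and the conclusion is exact rather than approximate. It follows that the boundary term survives (\Cref{thm:contact}):
\[
e_8(N)=120N-\Theta(N^{7/8}),\qquad e_{24}(N)=98280N-\Theta(N^{23/24}).
\]
These results are compared with the earlier ones in \Cref{tab:main}. We also prove that any infinite packing with the contact graph of the $E_8$ or Leech lattice packing is a M\"obius image of it (\Cref{thm:infinite}). This is an analog of the theorem of Rodin and Sullivan on the hexagonal packing \cite{RS}. Lastly, in every dimension, packings of at most $N$ balls come within $O(N^{-1/n})$ of $\kappa_n$ (\Cref{thm:general}), and dimensions $8$ and $24$ show that the exponent cannot be improved in general.

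\begin{table}
\begin{center}
\begin{tabular}{||c c c c||}
\hline
Dimension & Congruent Balls & Any Radii, Previous & Any Radii, New\\[0.5ex]
\hline\hline
2 & $\lceil\sqrt{12N-3}\,\rceil$ & $6$ & \\
8 & $\Theta(N^{7/8})$ & between $0$ and $O(N^{7/8})$ & $\Theta(N^{7/8})$\\
24 & $\Theta(N^{23/24})$ & between $0$ and $O(N^{23/24})$ & $\Theta(N^{23/24})$\\[0.5ex]
\hline
\end{tabular}
\medskip
\caption{The difference between $\kappa_nN/2$ and the largest number of tangencies among $N\ge 3$ balls. The entries for congruent balls follow from Harborth \cite{Harborth} and Bezdek \cite{Bezdek}. The lower bound $0$ for arbitrary radii is the theorem of Bockhaus and Glazyrin \cite{BG}.}\label{tab:main}
\end{center}
\end{table}

The closest earlier rigidity results in these dimensions concern congruent balls. Bannai and Sloane proved that the two kissing configurations are unique \cite{BS}, and B\"or\"oczky and Glazyrin proved that they are stable \cite{BoG}. B\"or\"oczky, Radchenko, and Ramos proved stability for the density problem \cite{BRR}. For balls of different radii, Cooper and Rivin studied the rigidity of three-dimensional packings whose contact graphs triangulate the space \cite{CR}.

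We note the limits of our results. They do not determine $\kappa_n$ in any new dimension, and they do not improve the known numerical or asymptotic bounds on it. The constants come from a compactness argument and are not explicit. In dimensions $8$ and $24$ we rely on the computer-verified certificates of \cite{BG}, whose properties are stated in Proposition \ref{prop:cert}. No further computer calculation is used.

The paper is organized in the following way. In Section \ref{sect:defect}, we recall the auxiliary function of Bockhaus and Glazyrin and use it to show that in a nearly optimal packing most balls have the full number of neighbors, all of nearly the same size. In Section \ref{sect:kiss}, we collect facts about the two kissing configurations and about M\"obius transformations. Section \ref{sect:local} contains the main step, an eigenvalue argument that turns this approximate information into exact information. In Section \ref{sect:crystal}, we assemble crystals and prove the results on finite packings. Section \ref{sect:infinite} treats infinite packings, and Section \ref{sect:other} treats all dimensions.

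\section{Nearly equal radii via auxiliary functions}\label{sect:defect}

Until Section \ref{sect:other}, we assume that $n\in\{8,24\}$ and write $\tau=240$ or $\tau=196560$, respectively. All constants depend only on $n$ unless stated otherwise. The \textit{defect} of a finite packing is
\[
D(P)=\tau|P|-2|E(P)|=|P|\,(\tau-k(P)).
\]

We begin with the result of \cite{BG} in the form that we need. Let $x_0=7/10$ for $n=8$ and $x_0=9/10$ for $n=24$. Put $c=\frac{1-x_0}{1+x_0}$, so that $c=3/17$ or $c=1/19$, and
\[
a(u)=1+\frac23u-\frac29u^2,\qquad G(u)=a(u)^2=1+\frac43u-\frac8{27}u^3+\frac4{81}u^4.
\]
Note that $a>0$ on $[-1,1]$. By $P_k^n$ we denote the Gegenbauer polynomials of $S^{n-1}$, with $P_k^n(1)=1$.

\begin{proposition}[{\cite[Theorem 4.6 and Section 6]{BG}}]\label{prop:cert}
There is a finite sum $f(t,u,v)=\sum_{k\ge0}F_k(u,v)P_k^n(t)$ such that:
\begin{enumerate}
\item the kernels $F_0(u,v)-a(u)a(v)$ and $F_k(u,v)$, $k\ge1$, are positive semidefinite on $[-1,1]$;
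\item $f(t,u,v)\le0$ for $u,v\in[-1,1]$ and $-1\le t\le 1-\frac12(1+cu)(1+cv)$;
\item $f(1,u,u)\le\tau$ for $u\in[-1,1]$.
\end{enumerate}
\end{proposition}

For a radius $r$, let $u(r)=\frac1c\cdot\frac{r-1}{r+1}$, so that $1+cu(r)=\frac{2r}{1+r}$. Define
\[
g(r)=\begin{cases}
0, & r<x_0,\\
G(u(r)), & x_0\le r\le 1/x_0,\\
G(1), & r>1/x_0.
\end{cases}
\]
The auxiliary function in \cite{BG} is $\min\{g,2\}$. It will matter for us that the truncation is unnecessary. The next lemma is implicit in \cite{BG}, and we include its short proof.

\begin{lemma}\label{lem:local}
If non-overlapping balls of radii $r_1,\ldots,r_m$ are tangent to a unit ball, then $g(r_1)+\ldots+g(r_m)\le\tau$.
\end{lemma}

\begin{proof}
Discard the balls with $r_i<x_0$, and shrink those with $r_i>1/x_0$ to radius $1/x_0$, keeping the points of tangency. The sum does not change. Let $x_i\in S^{n-1}$ be the points of tangency, $u_i=u(r_i)$, and $a_i=a(u_i)$. By the law of cosines, $x_i\cdot x_j\le1-\frac12(1+cu_i)(1+cu_j)$ for $i\ne j$. The matrices $(P_k^n(x_i\cdot x_j))$ are positive semidefinite. Hence Proposition \ref{prop:cert} and the Schur product theorem give
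\[
\Big(\sum_i a_i^2\Big)^2\le\sum_{i,j}a_ia_jf(x_i\cdot x_j,u_i,u_j)\le\tau\sum_ia_i^2.
\]
Since $a_i^2=g(r_i)$, the lemma follows.
\end{proof}

For $0<\varepsilon\le1/2$, we say that a ball $B$ of a packing is \textit{$\varepsilon$-regular} if it has exactly $\tau$ neighbors and $|r_{B'}/r_B-1|\le\varepsilon$ for each neighbor $B'$. Here $r_B$ is the radius of $B$.

\begin{lemma}\label{lem:regular}
For every $\varepsilon\in(0,1/2]$ there is $\delta_0>0$ such that in any finite packing $P$ at most $D(P)/\delta_0$ balls are not $\varepsilon$-regular.
\end{lemma}

\begin{proof}
Decreasing $\varepsilon$ if necessary, we may assume that $|g(r)-1|\le\frac1{4\tau}$ whenever $|r-1|\le\varepsilon$. Let $h(r)=g(r)+g(1/r)-2$. Since $u(1/r)=-u(r)$ and $G(1)=169/81$, we have
\[
h(r)=\frac8{81}u(r)^4\quad\text{for }x_0\le r\le1/x_0,\qquad h(r)=\frac7{81}\quad\text{otherwise}.
\]
Thus $h\ge0$, and there is $\delta_0\in(0,1/2]$ such that $h(r)\ge2\delta_0$ whenever $|r-1|>\varepsilon$. For $B\in P$ put
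\[
\delta(B)=\Big(\tau-\sum_{B'}g(r_{B'}/r_B)\Big)+\frac12\sum_{B'}h(r_{B'}/r_B),
\]
where $B'$ runs over the neighbors of $B$. Both summands are nonnegative, the first by Lemma \ref{lem:local}. In the sum of $\delta(B)$ over all $B$, an edge with ratio of radii $r$ contributes $-g(r)-g(1/r)+h(r)=-2$. Therefore $\sum_B\delta(B)=D(P)$.

It remains to check that a ball with $\delta(B)<\delta_0$ is $\varepsilon$-regular. The second summand shows that $|r_{B'}/r_B-1|\le\varepsilon$ for all neighbors. If there are $m$ of them, the first summand shows that
\[
m\Big(1-\frac1{4\tau}\Big)\le\tau\quad\text{and}\quad m\Big(1+\frac1{4\tau}\Big)>\tau-\frac12.
\]
The only such integer is $m=\tau$.
\end{proof}

\section{Kissing configurations and M\"obius transformations}\label{sect:kiss}

Let $\Lambda$ be the $E_8$ or Leech lattice, scaled so that its shortest nonzero vectors have length $2$, and let $K$ be the set of these vectors. We write $U_p$ for the unit ball centered at $p$, and $\cL=\{U_\lambda:\lambda\in\Lambda\}$ for the lattice packing. Two vectors $z,z'\in K$ are \textit{adjacent} if $z\cdot z'=2$, that is, if $U_z$ and $U_{z'}$ are tangent. The set of vectors adjacent to $v\in K$ is denoted by $Z(v)$. We use the following classical facts, for which \cite{CS} is a general reference.

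\begin{enumerate}
\item[(K1)] The set $K$ has $\tau$ elements and generates $\Lambda$. The inner products between its elements are $0,\pm2,\pm4$ for $n=8$, and $0,\pm1,\pm2,\pm4$ for $n=24$.
\item[(K2)] At most $\tau$ non-overlapping unit balls can be tangent to $U_0$ \cite{Levenshtein}, \cite{OS}. If there are $\tau$ of them, their centers form an orthogonal image of $K$ \cite{BS}.
\item[(K3)] The set $K$ is a spherical $7$-design for $n=8$ and a spherical $11$-design for $n=24$ \cite{DGS}. That is, polynomials up to this degree have the same average over $K$ as over the sphere of radius $2$.
\item[(K4)] The set $Z(v)$ has $d$ elements, where $d=56$ for $n=8$ and $d=4600$ for $n=24$. It is invariant under $z\mapsto v-z$, and $Z(v)-v/2$ spans $v^\perp$. Any two orthogonal vectors of $K$ are adjacent to a common third one (there are $12$ or $44$ such vectors).
\end{enumerate}

Let $A$ be the adjacency matrix of the resulting $d$-regular graph on $K$. Its spectrum is well known and follows from (K3).

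\begin{lemma}\label{lem:spectrum}
On the orthogonal complement of the constant functions, all eigenvalues of $A$ lie in $[-d/14,d/2]$. The orthogonal projection onto the eigenspace of $d/2$ is a multiple of the Gram matrix of $K$.
\end{lemma}

\begin{proof}
Let $s=3$ for $n=8$ and $s=5$ for $n=24$. Since $K$ is a $2s$-design, the matrices $E_k=(P_k^n(z\cdot z'/4))_{z,z'\in K}$, $0\le k\le s$, are positive multiples of the projections onto mutually orthogonal subspaces $H_k$ \cite{DGS}. Here $H_0$ consists of the constants and $E_1$ is a multiple of the Gram matrix.

Let $F$ be the monic polynomial of degree $s$ whose roots are the values of $z\cdot z'/4$ other than $1$ and $1/2$. Then $(F(z\cdot z'/4))=F(1)I+F(1/2)A$ is a linear combination of $E_0,\ldots,E_s$. So $A$ acts on $H_k$ by a scalar, which equals $\operatorname{tr}(AE_k)/\operatorname{tr}E_k=dP_k^n(1/2)$. On the complement of all the $H_k$ it acts by $-F(1)/F(1/2)$. In this order, the eigenvalues are
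\[
56,\ 28,\ 8,\ -2,\ -4\qquad\text{and}\qquad 4600,\ 2300,\ 1000,\ 350,\ 76,\ -10,\ -20.\qedhere
\]
\end{proof}

We also need the standard Lorentzian description of balls; see, for instance, \cite{HJ}. Equip $\R^{n+2}$ with the form $\langle\bv,\bv\rangle=v_1^2+\ldots+v_{n+1}^2-v_{n+2}^2$. The ball $B$ with center $p$ and radius $r$ is represented by
\[
\bv(B)=\frac1r\Big(p,\ \frac{|p|^2-r^2-1}2,\ \frac{|p|^2-r^2+1}2\Big).
\]
Then
\begin{equation}\label{eq:product}
\langle\bv(B),\bv(B')\rangle=\frac{r^2+r'^2-|p-p'|^2}{2rr'}.
\end{equation}
In particular, $\langle\bv(B),\bv(B)\rangle=1$, and neighbors have product $-1$. The remaining vectors with $\langle\bv,\bv\rangle=1$ represent half-spaces and exteriors of balls, the exterior of $B$ being represented by $-\bv(B)$. M\"obius transformations of $\R^n\cup\{\infty\}$ act on these vectors as the linear maps that preserve the form and each half of the light cone. The linear functional $v_{n+2}-v_{n+1}$ equals $1/r$ on a ball of radius $r$. A M\"obius transformation preserving this functional fixes $\infty$ and preserves radii, so it is a Euclidean isometry.

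Suppose that $B$ has radius $r$ and is tangent to $U_0$ at $x\in S^{n-1}$. Put $t=\frac{1+r}{2r}$. A direct calculation gives $\bv(U_0)=(0,-1,0)$ and
\begin{equation}\label{eq:null}
\bv(B)+\bv(U_0)=2t\,(x,0,1).
\end{equation}
Every pair $(t,x)$ with $t>1/2$ arises from such a ball. By \eqref{eq:product} and \eqref{eq:null}, two of these balls are tangent to each other if and only if
\begin{equation}\label{eq:tangent}
tt'(1-x\cdot x')=\frac12.
\end{equation}

\section{Local rigidity via eigenvalues}\label{sect:local}

The \textit{star} of a ball in a packing consists of this ball and its neighbors. Recall that a set of balls is a \textit{crystal} if some M\"obius transformation maps each of them onto a ball of $\cL$. In this section we show that a star consisting of $\varepsilon$-regular balls is a crystal, provided that $\varepsilon$ is small.

We cannot expect the radii in such a star to be equal, because M\"obius transformations change them. We remove this freedom by a centering condition. Centering by a M\"obius transformation in order to apply an eigenvalue bound is an idea of Hersch \cite{Hersch}, which was used for disk packings by Spielman and Teng \cite{ST}. Once the star is centered, the tangencies between the neighbors bound the average of the parameters $t$ from above, while Lemma \ref{lem:local} bounds it from below. The two bounds are compatible only for equal radii.

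\begin{lemma}\label{lem:centered}
Let $B_z$, $z\in K$, be non-overlapping balls tangent to $U_0$, with parameters $(t_z,x_z)$. Suppose that:
\begin{enumerate}
\item $B_z$ and $B_{z'}$ are tangent whenever $z$ and $z'$ are adjacent;
\item $\sum_z t_zx_z=0$;
\item $|1/t_z-1|\le10^{-3}$ for all $z$.
\end{enumerate}
Then all $B_z$ are unit balls.
\end{lemma}

\begin{proof}
A bar will denote the average over $z\in K$. Put $w_z=1/t_z-1$. If $r_z$ is the radius of $B_z$, then $w_z=cu(r_z)$. We have to show that $\overline{w^2}=0$.

For the upper bound, regard $t=(t_z)$ as a vector in $\R^K$, and let $X_1,\ldots,X_n\in\R^K$ be the coordinate functions of $z\mapsto t_zx_z$. Summing \eqref{eq:tangent} over all ordered adjacent pairs, we get
\[
t^TAt-\sum_{k=1}^nX_k^TAX_k=\frac{d\tau}2.
\]
By the second hypothesis, each $X_k$ is orthogonal to the constants. Also $\sum_k|X_k|^2=|t|^2$. Hence Lemma \ref{lem:spectrum} gives
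\[
t^TAt-\frac d2|t|^2\le\frac{d\tau}2.
\]
Let $\sigma^2=\overline{(t-\bar t\,)^2}$. Then $|t|^2=\tau(\bar t^{\,2}+\sigma^2)$ and, by Lemma \ref{lem:spectrum} again, $t^TAt\ge d\tau(\bar t^{\,2}-\sigma^2/14)$. Substituting, we find that $\bar t^{\,2}\le1+\frac87\sigma^2$, and so $\bar t\le1+\frac47\sigma^2$. Since
\[
\sigma^2\le\overline{(t-1)^2}=\overline{w^2/(1+w)^2}\le\overline{w^2}/0.999^2,
\]
we conclude that
\begin{equation}\label{eq:upper}
\bar t\le1+0.6\,\overline{w^2}.
\end{equation}

For the lower bound, put $u_z=w_z/c\in[-1,1]$. There are exactly $\tau$ balls, so Lemma \ref{lem:local} says that $\overline{G(u)}\le1$. The polynomial $G$ has no quadratic term, and dropping its quartic term gives $\bar u\le\frac29\overline{u^3}$. As $c\ge1/19$, it follows that
\[
\bar w\le\frac2{9c^2}\,\overline{w^3}\le0.081\,\overline{w^2}.
\]
Now $t_z=1-w_z+w_z^2/(1+w_z)$, and therefore
\begin{equation}\label{eq:lower}
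\bar t\ge1+(0.999-0.081)\,\overline{w^2}\ge1+0.9\,\overline{w^2}.
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} force $\overline{w^2}=0$.
\end{proof}

The first hypothesis of Lemma \ref{lem:centered} asks for exact tangencies. They are supplied by the regularity of the neighbors.

\begin{theorem}\label{thm:star}
There is $\varepsilon_0\in(0,1/2]$ with the following property. If a ball of a packing and all its neighbors are $\varepsilon_0$-regular, then its star is a crystal.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of counterexamples in which the balls of the star are $\varepsilon_j$-regular and $\varepsilon_j\to0$. After a similarity, the central ball is $U_0$ in each of them. Pass to a subsequence along which the $\tau$ neighbors of $U_0$ converge, and so do the $\tau$ neighbors of each of these. All limits are unit balls. By (K2), after an orthogonal transformation, the neighbors of $U_0$ can be labeled $B_z^j$, $z\in K$, so that $B_z^j\to U_z$.

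Let $z$ and $z'$ be adjacent. We claim that $B_z^j$ and $B_{z'}^j$ are tangent for all large $j$. If not, then for infinitely many $j$ the ball $B_{z'}^j$ and the $\tau$ neighbors of $B_z^j$ are $\tau+1$ distinct balls of a packing. In the limit they become $\tau+1$ non-overlapping unit balls tangent to $U_z$, which contradicts (K2).

The vector $\sum_zt_z(x_z,0,1)$ formed from the parameters of the balls $B_z^j$ tends to $(0,0,\tau)$. Hence for large $j$ there is a Lorentz transformation of $\bv(U_0)^\perp$ that takes this vector to a positive multiple of $(0,0,1)$, and these transformations can be chosen to tend to the identity. Extend each of them by fixing $\bv(U_0)$, and apply the corresponding M\"obius transformation to the star. By \eqref{eq:null}, the new parameters satisfy $\sum_zt_zx_z=0$, and still $t_z\to1$. So for large $j$ the images of the neighbors are balls that satisfy all the hypotheses of Lemma \ref{lem:centered}. They are therefore unit balls, and by (K2) the star is a crystal. This is a contradiction.
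\end{proof}

\section{Crystals and contact numbers}\label{sect:crystal}

From now on, \textit{regular} means $\varepsilon_0$-regular. We call a ball \textit{perfect} if it is regular and all its neighbors are regular. By \Cref{thm:star}, the star of a perfect ball is a crystal. We first show that the stars of two tangent perfect balls belong to the same crystal. In dimension $24$ this needs some care. The balls common to the two stars are symmetric under a reflection that does not preserve the Leech lattice, and the reflected continuation has to be excluded by non-overlapping.

\begin{lemma}\label{lem:glue}
Let $B$ and $B'$ be tangent perfect balls of a packing. A M\"obius transformation that maps the star of $B$ into $\cL$ also maps the star of $B'$ into $\cL$.
\end{lemma}

\begin{proof}
Apply the transformation to both stars, followed by a lattice translation. We may then assume that $B=U_0$, that its neighbors are the balls $U_z$, $z\in K$, and that $B'=U_v$ for some $v\in K$. The star of $B'$ contains the balls $U_p$ with $p\in T=\{0,v\}\cup Z(v)$.

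We claim that the vectors $\bv(U_p)$, $p\in T$, span $\R^{n+2}$. A nonzero linear functional, evaluated at $\bv(U_p)$, is a nonzero function of the form
\[
\alpha|p-v/2|^2+\beta\cdot(p-v/2)+\gamma.
\]
Suppose that it vanishes on $T$. By (K4), the set $T-v/2$ is centrally symmetric and spans $\R^n$, so $\beta=0$. On $T$ the quantity $|p-v/2|^2$ takes the values $1$ and $3$, so $\alpha=\gamma=0$. This proves the claim.

Let $\psi$ be a M\"obius transformation that maps the star of $B'$ into $\cL$. It sends the unit balls $U_p$, $p\in T$, to unit balls. By the claim it preserves the functional $v_{n+2}-v_{n+1}$, and so it is an isometry. Consequently the neighbors of $B'$ are the balls $U_{v+w}$, $w\in K'$, where $K'$ is an orthogonal image of $K$. We have to prove that $K'=K$.

The set $K'$ contains $-v$ and $Z(v)-v=-Z(v)$. Being centrally symmetric, it also contains $v$ and $Z(v)$. If $w\in K$ is orthogonal to $v$, take $z$ adjacent to both $v$ and $w$. Then $z$ and $z-w$ lie in $Z(v)\subset K'$. Since $K'$ is the set of shortest vectors of a lattice, $w=z-(z-w)$ lies in $K'$. Thus $K'$ contains all $w\in K$ with $w\cdot v$ even. For $n=8$ this finishes the proof.

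Let $n=24$. By (K4), the set $Z(v)$ also consists of all vectors of $K'$ that have inner product $2$ with $v$. So the argument above is symmetric, and $K$ and $K'$ have the same vectors with $w\cdot v$ even. Let
\[
Y=\{w\in K:w\cdot v=1\},\qquad Y'=\{w\in K':w\cdot v=1\}.
\]
It is enough to show that $-w'\in K$ for each $w'\in K'$ with $w'\cdot v=-1$. Fix such a $w'$. If $F$ is a polynomial of degree at most $10$, then by (K3) the function $w\mapsto(1+w\cdot v)F(w\cdot w')$ has the same sum over $K$ and over $K'$. The terms with $w\cdot v$ even cancel, and those with $w\cdot v=-1$ vanish. Hence
\begin{equation}\label{eq:moments}
\sum_{w\in Y}F(w\cdot w')=\sum_{w\in Y'}F(w\cdot w').
\end{equation}
For $w\in Y'$, the product $w\cdot w'$ belongs to $S=\{-4,-2,-1,0,1,2\}$. For $w\in Y$, the balls $U_w$ and $U_{v+w'}$ are distinct, because $(v+w')\cdot v=3$, and so they do not overlap. This means that $|v+w'-w|^2=8-2w\cdot w'\ge4$, and therefore $-4\le w\cdot w'\le2$. The polynomial
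\[
F(s)=(s+4)(2-s)\prod_{j=-2}^{1}(s-j)^2
\]
has degree $10$, is nonnegative on $[-4,2]$, and vanishes exactly on $S$. By \eqref{eq:moments}, we get $w\cdot w'\in S$ for all $w\in Y$ as well. Now use \eqref{eq:moments} with the polynomial of degree $5$ that equals $1$ at $-4$ and $0$ on the rest of $S$. The right-hand side is $1$, the only contribution coming from $w=-w'$. So some $w\in Y$ has $w\cdot w'=-4$, that is, $-w'\in K$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $n\in\{8,24\}$. There is a constant $C$ such that every finite packing $P$ of balls of arbitrary radii in $\R^n$ has a subset $X$ with the following properties:
\begin{enumerate}
\item $|X|\le C\,D(P)$;
\item every ball outside $X$ has exactly $\tau$ neighbors in $P$;
\item if $Q_1,\ldots,Q_m$ are the connected components of the contact graph of $P\setminus X$, then each $Q_j$, together with all its neighbors, is a crystal;
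\item $\sum_{j=1}^m|Q_j|^{1-1/n}\le C\,D(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A ball may have arbitrarily many neighbors, but it has at most $10^n$ regular ones. Indeed, if its radius is $r$, then its regular neighbors have radii between $r/2$ and $2r$ and lie in the concentric ball of radius $5r$.

Let $X$ be the set of balls that are not perfect. It consists of the irregular balls and their regular neighbors. By Lemma \ref{lem:regular},
\[
|X|\le(1+10^n)D(P)/\delta_0.
\]
This gives the first two properties. For the third, choose a ball of $Q_j$ and, by \Cref{thm:star}, a M\"obius transformation $\varphi_j$ that maps its star into $\cL$. Applying Lemma \ref{lem:glue} along paths in $Q_j$, we see that $\varphi_j$ maps the star of every ball of $Q_j$ into $\cL$.

For the last property, let $\Omega\subset\Lambda$ be the set of centers of $\varphi_j(Q_j)$. Choose linearly independent $z_1,\ldots,z_n\in K$, and let $L_i$ be the number of lines parallel to $z_i$ that meet $\Omega$. The Loomis--Whitney inequality \cite{LW} states that $|\Omega|^{n-1}\le L_1\cdots L_n$. Hence $L_i\ge|Q_j|^{1-1/n}$ for some $i$. Each of these $L_i$ lines contains a point $\lambda\in\Omega$ with $\lambda+z_i\notin\Omega$.

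The ball $\varphi_j^{-1}(U_\lambda)$ has $\tau$ neighbors in $P$, and $\varphi_j$ maps them into $\cL$. So $\varphi_j^{-1}(U_{\lambda+z_i})$ is one of them. This neighbor is not in $Q_j$, and hence it is in $X$. Thus at least $|Q_j|^{1-1/n}$ edges of the contact graph join $Q_j$ to $X$. Each ball of $X$ has at most $10^n$ perfect neighbors, so $\sum_j|Q_j|^{1-1/n}\le10^n|X|$.
\end{proof}

The theorem characterizes the sequences of packings that approach the average kissing number. For an integer $R\ge1$, call a ball \textit{$R$-deep} if the balls within distance $R$ of it in the contact graph have $\tau$ neighbors each and, together with these neighbors, form a crystal.

\begin{corollary}\label{cor:deep}
For every $R$ there is $C_R$ such that in any finite packing $P$ all but at most $C_RD(P)$ balls are $R$-deep. Consequently, a sequence of finite packings satisfies $k(P_i)\to\kappa_n$ if and only if, for every $R$, the proportion of $R$-deep balls in $P_i$ tends to $1$.
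\end{corollary}

\begin{proof}
A ball that is not $R$-deep is within distance $R$ of the set $X$ of imperfect balls. On a shortest path from it to $X$, all balls except the last are perfect. Following such paths backwards, we find at most $|X|\sum_{i=0}^R10^{ni}$ balls. This proves the first statement and one direction of the second. The other direction holds because $R$-deep balls have $\tau$ neighbors and $k(P_i)\le\kappa_n=\tau$.
\end{proof}

\begin{theorem}\label{thm:contact}
Let $n\in\{8,24\}$. There are constants $C_1,C_2,C_3>0$ such that, for all $N\ge1$,
\[
\frac\tau2N-C_2N^{1-1/n}\le e_n(N)\le\frac\tau2N-C_1N^{1-1/n}.
\]
Moreover, in a packing of $N$ balls with $e_n(N)$ tangencies, for every $\eta>0$ all but at most $C_3(\eta^{1/n}N+N^{1-1/n})$ balls belong to crystals of at least $\eta N$ balls.
\end{theorem}

\begin{proof}
For the lower bound, take the $N$ balls of $\cL$ closest to the origin. Their centers lie within distance $\rho=O(N^{1/n})$ of the origin. A ball whose center is at distance less than $\rho-2$ has all $\tau$ neighbors, and a volume estimate shows that there are $O(N^{1-1/n})$ other balls.

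For the upper bound, let $|P|=N$ and $D=D(P)$. By \Cref{thm:main},
\[
N=|X|+\sum_j|Q_j|\le|X|+\Big(\sum_j|Q_j|^{1-1/n}\Big)^{n/(n-1)}\le CD+(CD)^{n/(n-1)}.
\]
One of the two terms on the right is at least $N/2$. In either case $CD\ge N^{1-1/n}/2$, and it remains to recall that $|E(P)|=(\tau N-D)/2$.

If $P$ has $e_n(N)$ tangencies, then $D\le2C_2N^{1-1/n}$, and so $|X|=O(N^{1-1/n})$. The components with fewer than $\eta N$ balls contain at most $(\eta N)^{1/n}\sum_j|Q_j|^{1-1/n}=O(\eta^{1/n}N)$ balls in total.
\end{proof}

\begin{remark}
The upper bound in \Cref{thm:contact} cannot be obtained just by adding up inequalities for individual stars, which is how the upper bounds for $\kappa_n$ in \cite{KS}, \cite{Glazyrin}, \cite{DKO}, \cite{BG} are proved. Such an argument would also apply to the quotient of $\cL$ by a sparse sublattice, which is a finite packing in a flat torus with defect $0$. Our proof uses that a whole connected component is described by one M\"obius transformation.
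\end{remark}

\section{Infinite packings}\label{sect:infinite}

Corollary \ref{cor:deep} finds a large crystal in a packing from nothing more than a count of tangencies. If the whole contact graph is prescribed, this crystal determines all the other balls.

\begin{theorem}\label{thm:infinite}
Let $n\in\{8,24\}$, and let $\{B_\lambda:\lambda\in\Lambda\}$ be a packing in $\R^n$ in which $B_\lambda$ and $B_\mu$ are tangent if and only if $\lambda-\mu\in K$. Then there is a M\"obius transformation that maps $B_\lambda$ to $U_\lambda$ for every $\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
We start with a property of $K$. For a unit vector $e$, the set $\{z\in K:z\cdot e<0\}$ is not contained in a hyperplane. Indeed, if a nonzero affine function $\ell$ vanished on it, then $\ell(z)\ell(-z)(z\cdot e)$ would vanish on $K$. By (K3), applied to its square, this polynomial would vanish on the whole sphere, which is impossible. By compactness, there is $\gamma>0$ such that $\{z\in K:z\cdot e\le-\gamma\}$ affinely spans $\R^n$ for every unit vector $e$. Put $\rho=\max\{3/\gamma,5\}$. Choose $R$ so that every lattice vector of length at most $\rho$ is a sum of at most $R$ elements of $K$.

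The average contact numbers of the finite subpackings $\{B_\lambda:|\lambda|\le s\}$ tend to $\tau$ as $s\to\infty$. By Corollary \ref{cor:deep}, one of them contains an $R$-deep ball. Shifting the labels, we may assume that this ball is $B_0$. Let $W$ be the set of sums of at most $R$ elements of $K$. After a M\"obius transformation, $B_\lambda=U_{\pi(\lambda)}$ with $\pi(\lambda)\in\Lambda$ for all $\lambda\in W\cup(W+K)$. From this point on, we allow one of the other $B_\lambda$ to be a half-space or the exterior of a ball.

For $\lambda\in W$, the map $z\mapsto\pi(\lambda+z)-\pi(\lambda)$ is an automorphism of the graph on $K$. It commutes with $A$, so by Lemma \ref{lem:spectrum} it preserves inner products. Thus $\pi$ agrees with an isometry on $\{\lambda\}\cup(\lambda+K)$. For $\lambda,\mu\in W$ with $\lambda-\mu\in K$, the two sets have an intersection that affinely spans $\R^n$, by (K4), and so the two isometries coincide. Hence a single isometry works for all $\lambda\in W$. Applying its inverse, we obtain $B_\lambda=U_\lambda$ whenever $|\lambda|\le\rho$.

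We extend this to all $\lambda$ by induction on $|\lambda|$. Let $|\lambda|>\rho$. If $z\in K$ and $z\cdot\lambda\le-\gamma|\lambda|$, then
\[
|\lambda+z|^2\le|\lambda|^2-2\gamma|\lambda|+4<|\lambda|^2.
\]
So $B_{\lambda+z}=U_{\lambda+z}$, and $\bv=\bv(B_\lambda)$ satisfies $\langle\bv,\bv(U_{\lambda+z})\rangle=-1$ for all such $z$. These $z$ affinely span $\R^n$, so this linear system has rank at least $n+1$.

By \eqref{eq:product}, the system has the solutions $\bv_1=\bv(U_\lambda)$ and $\bv_2$, where $\bv_2$ represents the exterior of the ball of radius $3$ centered at $\lambda$. Therefore its solution set is the line through $\bv_1$ and $\bv_2$. As $\langle\bv_1-\bv_2,\bv_1-\bv_2\rangle=16/3\ne0$, no other point of this line satisfies $\langle\bv,\bv\rangle=1$. The region represented by $\bv_2$ contains $B_0=U_0$, so it cannot be $B_\lambda$. Hence $B_\lambda=U_\lambda$.
\end{proof}

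\section{Finite packings in other dimensions}\label{sect:other}

In this section $n\ge2$ is arbitrary. Let $\kappa_n(N)$ be the largest value of $k(P)$ over packings of at most $N$ balls. We show that $\kappa_n(N)$ never approaches $\kappa_n$ more slowly than it does in dimensions $8$ and $24$.

We use the separator theorem of Miller, Teng, Thurston, and Vavasis \cite{MTTV}. It provides a constant $S_n$ such that for every packing of $m$ balls in $\R^n$ there is a sphere that meets at most $S_nm^{1-1/n}$ balls and has at most $\frac{n+1}{n+2}m$ of the other balls on each side. We apply it recursively, in the manner of Lipton and Tarjan \cite{LT}. Since the degrees are unbounded, we keep the separating balls in both parts instead of deleting them.

\begin{theorem}\label{thm:general}
For every $n\ge2$ there is a constant $C_n'$ such that, for all $N\ge1$,
\[
\kappa_n(N)\le\kappa_n\le\kappa_n(N)+C_n'N^{-1/n}.
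\]
In particular, $\kappa_n$ is a computable real number. For $n\in\{8,24\}$, we have $\kappa_n-\kappa_n(N)=\Theta(N^{-1/n})$.
\end{theorem}

\begin{proof}
Put $\beta=\frac{n+2}{n+3}$. Since $\kappa_n$ is finite, we may assume that $N$ is so large that $\frac{n+1}{n+2}+S_nN^{-1/n}\le\beta$. Let $b=S_n/(\beta^{-1/n}-1)$, and define a nondecreasing function by
\[
\Phi(m)=\exp\big(b(\beta N)^{-1/n}-bm^{-1/n}\big)\ \text{ for }m\ge\beta N,\qquad\Phi(m)=1\ \text{ for }m\le\beta N.
\]
We claim that $2|E(P)|\le\kappa_n(N)\,m\,\Phi(m)$ for every packing of $m$ balls. This is clear for $m\le N$.

For $m>N$, take a separating sphere. Let $P_1$ consist of the balls inside it and the balls meeting it, and let $P_2$ consist of the balls outside it and the balls meeting it. Every tangency of $P$ occurs in $P_1$ or in $P_2$. Also $|P_i|\le\beta m$ and $|P_1|+|P_2|\le m(1+S_nm^{-1/n})$. By induction,
\[
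2|E(P)|\le\kappa_n(N)\,m\exp(S_nm^{-1/n})\,\Phi(\beta m)=\kappa_n(N)\,m\,\Phi(m),
\]
which proves the claim. It follows that
\[
\kappa_n(N)\ge\kappa_n\exp\big(-b(\beta N)^{-1/n}\big)\ge\kappa_n-\kappa_nb(\beta N)^{-1/n}.
\]

The existence of a packing with a given finite contact graph is expressed by finitely many polynomial equations and inequalities with integer coefficients, so it is decidable by Tarski's theorem \cite{Tarski}. Thus $\kappa_n(N)$ can be computed exactly for each $N$, and $\kappa_n$ can be computed to any prescribed accuracy.

Finally, for $n\in\{8,24\}$, \Cref{thm:contact} gives $\kappa_n(N)\le\tau-2C_1N^{-1/n}$.
\end{proof}

\begin{remark}
The algorithm in \Cref{thm:general} is far too slow to compete with the semidefinite programs of \cite{DKO} and \cite{BG}. Unlike them, however, it gives upper bounds that converge to $\kappa_n$ in every dimension. In the plane $\kappa_2-\kappa_2(N)=12/N$ for $N\ge3$, and it would be interesting to find the true rate in dimension $3$.
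\end{remark}

\section*{Data}

No new data were produced for this paper. The certificates of Proposition \ref{prop:cert} are distributed with \cite{BG}.

\end{document}
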